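\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=27mm]{geometry}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\p{\partial}
\DeclareMathOperator{\ord}{ord}
\newcommand{\irr}[1]{\langle #1\rangle}
\newcommand{\Proof}{\par\medskip\centerline{\bf Proof:}\medskip\noindent}
\newcommand{\EndProof}{\hfill$\square$\par\medskip}

\begin{document}

\title{Classification of linearisable Abel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify Abel equations with algebraic coefficients that have no Liouvillian first integral and whose general solution can be parametrised by solutions of a linear ODE, of any order, with algebraic coefficients. The linear ODE can always be taken hypergeometric or confluent hypergeometric. Apart from the known class AIR, which contains the Kudashev equation and the family of Opanasenko and Ferapontov, all such equations come from ramified covers of degree at most $18$. These covers fall into sixteen cases, each of which produces infinitely many inequivalent Abel equations. An equation from the classification has at most six algebraic solutions, and this bound is attained.
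\end{abstract}

\section{Introduction}

Abel equations of the first and of the second kind,
\[
u'=f_3u^3+f_2u^2+f_1u+f_0,\qquad (g_1u+g_0)u'=f_3u^3+f_2u^2+f_1u+f_0,
\]
are traditionally studied up to changes of the independent variable $x$ and $x$-dependent M\"obius transformations of $u$. In this paper the coefficients of the equations and of the transformations are algebraic functions of $x$. Few Abel equations are known to be solvable in special functions without being solvable by quadratures. Their main source is the class AIR of Cheb-Terrab and Roche~\cite{CR03},
\begin{equation}\label{AIR}
u'=\frac{a_3u^3+a_2u^2+a_1u+a_0}{(\alpha_2x^2+\alpha_1x+\alpha_0)u+\beta_2x^2+\beta_1x+\beta_0},
\qquad a_i,\alpha_i,\beta_i\in\C,
\end{equation}
whose members are Riccati equations for $x(u)$.

Building on~\cite{CO}, Opanasenko and Ferapontov~\cite{OF} derived from $\mathrm{SL}(2)$-invariant third-order ODEs a two-parameter family $A_{c_1,c_2}$ of Abel equations with general solution of the form
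\begin{equation}\label{param}
x=x(s,w_s/w),\qquad u=u(s,w_s/w),\qquad w_{ss}+p(s)w_s+q(s)w=0,
\end{equation}
where the functions $x,u,p,q$ are algebraic. We call an Abel equation \emph{linearisable} if it has this property. For regular values of $c_1,c_2$ the linear equation in~\cite{OF} is hypergeometric. The family includes the Kudashev equation of the Gurevich--Pitaevskii problem, on which see also~\cite{SS,Gar}, and it belongs to the class AIR.

Our aim is to find all linearisable Abel equations that have no Liouvillian first integral. The answer is as follows.
\begin{itemize}
\item Such an equation either belongs to AIR or is \emph{exceptional}: it is obtained from one of the covers in Table~\ref{tab} by solving a linear algebraic problem of Pad\'e type (Theorems~1 and~2).
\item Each of the sixteen cases of the table gives infinitely many inequivalent exceptional equations (Theorem~2).
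\item The hypergeometric equation and its confluent forms always suffice in~\eqref{param}, and linear ODEs of higher order lead to no further Abel equations (Theorems~1 and~3).
\end{itemize}
The simplest exceptional series is
\begin{equation}\label{AiryAbel}
2\big(u-q_n(x)\big)u'+1=0,\qquad q_1=\frac1x,\quad q_2=\frac{2(x^3-2)}{x(x^3+4)},\quad\dots,
\end{equation}
where $q_n$ is the rational solution of the Painlev\'e II equation $q''=2q^3+xq-n$. All its members are solved in Airy functions. Another exceptional equation is
\begin{equation}\label{six}
u'=\frac{u\,\big[\,6x(x+7)u^2-(3x^2+24x-14)u-6(x+7)\big]}{2\,\big[(3x^3+57x^2+252x+245)u+6x^2+84x+259\big]}.
\end{equation}
It is solved in hypergeometric functions and has six algebraic solutions, the largest number allowed by the classification.

The paper is organised as follows. Section~\ref{sec:method} contains the classification theorem and its proof. The exceptional equations are constructed in Section~\ref{sec:constr}, and Section~\ref{sec:known} compares the results with earlier work. Equations \eqref{AiryAbel} and~\eqref{six}, along with an exceptional companion of $A_{c_1,c_2}$, are derived in Section~\ref{sec:ex}. Linear ODEs of higher order are treated in Section~\ref{sec:higher}, and Section~\ref{sec:concl} lists what remains open.

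\section{Core of the method}\label{sec:method}

Let $K$ be the field of all algebraic functions of $x$. We write an Abel equation as
\[
u'=f(x,u),\qquad f\in K(u),\qquad\text{and set}\quad D=\p_x+f\p_u.
\]
Its defining property is that the vector field $f\p_u$ has exactly one pole on the projective $u$-line, and that this pole is simple. Points $P$ of the $u$-line may depend on $x$. We use the local coordinate $z=u-P$ (or $z=1/u$), and $\ord$ is the order in $z$ for generic $x$. We say that $P$ is a solution if $\ord Dz\geq1$. For Riccati equations too, the constant $\infty$ counts as a possible solution.

Putting $Y=w_s/w$ in~\eqref{param}, we see that linearisability means the existence of functionally independent algebraic functions $s(x,u)$, $Y(x,u)$ such that
\begin{equation}\label{red}
DY=R(s,Y)\,Ds,
\end{equation}
where $Y_s=R(s,Y)$ is a Riccati equation with algebraic coefficients, referred to below simply as $R$. We call $(s,Y)$ a \emph{reduction}. Its Jacobian equals $\Theta\,Ds$, where $\Theta=Y_u-Rs_u$, so $\Theta\neq0$, $Ds\neq0$ and
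\begin{equation}\label{f}
f=-\frac{Y_x-R(s,Y)s_x}{Y_u-R(s,Y)s_u}.
\end{equation}
Represent $R$ as the projectivisation of a traceless $2\times2$ system $W_s=A(s)W$, $\det W=1$, and put $\mathbf y=(Y,1)^T$. The ratio $F$ of the components of $W^{-1}\mathbf y$ is a first integral: $DF=0$.

\subsection{Statement of the classification}

Let $R$ have rational coefficients, let $a\in\PP^1$, and let $t=s-a$ (or $t=1/s$). By the formal classification of linear systems~\cite[Ch.~3]{PS}, there is a M\"obius function $Z$ of $Y$, with formal Laurent series as coefficients, that brings $R$ to one of the forms
\begin{equation}\label{types}
\text{(i)}\ \ tZ_t=\theta Z,\qquad
\text{(ii)}\ \ tZ_t=1,\qquad
\text{(iii)}\ \ tZ_t=\varphi Z,\quad\varphi=ct^{-\kappa}+\cdots,
\end{equation}
where $\theta\in\C$, $c\neq0$ and $2\kappa$ is a positive integer. In the regular cases (i) and (ii) the series converge. Only integer powers of $t$ occur, unless $\kappa\notin\Z$. In that case the series are in $t^{1/2}$, and $t^{1/2}\to-t^{1/2}$ takes $(Z,\varphi)$ to $(1/Z,-\varphi)$.

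Let $\nu_a$ be the denominator of $\theta$ in case (i) with $\theta\in\mathbb Q$, and let $\nu_a=\infty$ otherwise. Let $\kappa_a=\kappa$ in case (iii) and $\kappa_a=0$ otherwise. Put
\[
\Sigma=\{a:\ \nu_a>1\},\qquad \rho_a=1-\frac1{\nu_a}+\kappa_a.
\]
The \emph{signature} of $R$ lists $\nu_a$ for the regular points of $\Sigma$ and $\irr{\kappa_a}$ for the irregular ones.

Now let $s(u)$ be a rational function of degree $d\geq1$, with ramification indices $e_P$. A point $P$ over $a\in\Sigma$ is \emph{essential} if $\nu_a=\infty$ or $\nu_a\nmid e_P$. Set $n_P=1+\lceil e_P\kappa_a\rceil$ at essential points, $n_P=0$ at all other points, and
\[
N=\sum_Pn_P,\qquad b=\sum_{s(P)\notin\Sigma}(e_P-1).
\]
If $Y$ is also rational in $u$, then $F$ is meromorphic near every non-essential point, being a M\"obius function of $Zt^{-\theta}$. The non-essential critical points of $u\mapsto F$, counted with multiplicity, are the \emph{apparent points} of $(s,Y)$.

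We call $s(u)$ an \emph{admissible cover} for $R$ if the signature and the degree appear in Table~\ref{tab}, $b\geq1$, and the following two conditions hold:
\begin{itemize}
\item[(A)] over each $a\in\Sigma$ with $\nu_a<\infty$ there are $\lfloor d/\nu_a\rfloor$ points of index $\nu_a$;
\item[(B)] over each $a\in\Sigma$ with $\kappa_a\notin\Z$ at most one point has odd index.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{The sixteen exceptional cases ($\nu$ and $\nu'$ may be infinite)}\label{tab}
\medskip
\begin{tabular}{llll}
\hline
Linear equation & Signature & Degree $d$ & $N$ is at most\\
\hline
Gauss & $(2,\nu,\nu')$, \ $1/\nu+1/\nu'<1/2$ & 2 & 4\\
 & $(2,3,\nu)$, \ $\nu\geq7$ & 3, 4, 6 & 4, 5, 6\\
 & $(2,4,\nu)$, \ $\nu\geq5$ & 4 & 4\\
 & $(2,3,7)$ & 10, 12, 18 & 4, 5, 4\\
 & $(2,3,8)$ & 12 & 4\\
Kummer & $(2,\irr{1})$ & 2 & 4\\
Bessel & $(\nu,\irr{1/2})$, \ $\nu\geq3$ & 2 & 4\\
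 & $(3,\irr{1/2})$ & 3, 4, 6 & 4, 5, 6\\
 & $(4,\irr{1/2})$ & 4 & 4\\
Airy & $(\irr{3/2})$ & 2 & 4\\
\hline
\end{tabular}
\end{table}

\noindent{\bf Theorem 1.} {\it An Abel equation with algebraic coefficients and without Liouvillian first integrals is linearisable if and only if one of the following mutually exclusive conditions holds.
\begin{itemize}
\item[\rm(I)] It is equivalent to an equation of the form~\eqref{AIR}.
\item[\rm(II)] It is given by~\eqref{f}, where $R$ has rational coefficients and no algebraic solutions, the functions $s,Y\in K(u)$ are functionally independent, and for generic $x$ the cover $s$ is admissible and $(s,Y)$ has exactly one apparent point.
\end{itemize}
Any $R,s,Y$ as in {\rm(II)} define an Abel equation without Liouvillian first integrals. In both cases the Abel equation has at most six algebraic solutions, and the linear equation in~\eqref{param} can be chosen to be the Gauss, Kummer, Bessel, Weber or Airy equation.}

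\medskip

Equations of type (II) are the exceptional ones. The idea of the proof is to make the reduction rational in $u$ and then to count the zeros of $Ds$.

\subsection{Rational reductions}

If $R$ has an algebraic solution, it is solved by quadratures and the Abel equation has a Liouvillian first integral. We need the following known converse.

\medskip

\noindent{\bf Lemma 1.} {\it A Riccati equation with rational coefficients and without algebraic solutions has no Liouvillian first integral.}

\Proof By Singer's theorem~\cite{Singer}, a rational first-order ODE with a Liouvillian first integral has an integrating factor $\mu$ with rational $\mathrm d\mu/\mu$. For such a factor of $\mathrm dY-R\,\mathrm ds$, the function $\zeta=\mu_Y/\mu$ satisfies $\zeta_s+(R\zeta)_Y+R_{YY}=0$. A pole $Y=Y_0(s)$ of $\zeta$ would be an algebraic solution, so $\zeta$ is polynomial in $Y$. As $\infty$ is not a solution, $R_{YY}\neq0$. Hence $\zeta\neq0$, and the leading term of $(R\zeta)_Y$ cannot cancel.\EndProof

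The components of $\Psi=\Theta^{-1/2}W^{-1}\mathbf y=\pm F_u^{-1/2}(F,1)^T$ solve the linear equation
\begin{equation}\label{schr}
\Psi_{uu}=V\Psi,\qquad V=-\tfrac12\{F,u\},
\end{equation}
where $\{F,u\}$ is the Schwarzian derivative. The matrix
\[
H=W\cdot(\Psi,\Psi_u)=\Theta^{-1/2}\Big(\mathbf y,\ \ \mathbf y_u-s_uA\mathbf y-\frac{\Theta_u}{2\Theta}\,\mathbf y\Big)
\]
is algebraic. It is a gauge transformation between~\eqref{schr} and the system $W_u=s_uAW$, so $V$ is algebraic too. From $F_x+fF_u=0$ one obtains the standard relation
\begin{equation}\label{Veq}
V_x+fV_u+2f_uV=\tfrac12f_{uuu}.
\end{equation}
If \eqref{Veq} has two distinct algebraic solutions, then the square root of their difference is an algebraic integrating factor. Thus, in the absence of Liouvillian first integrals, \emph{$V$ depends only on the Abel equation and not on the reduction}.

\medskip

\noindent{\bf Lemma 2.} {\it A linearisable Abel equation without Liouvillian first integrals has a reduction such that $s,Y\in K(u)$, $s_u\neq0$, and $R$ has rational coefficients.}

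\Proof We first compare two reductions $(s,Y)$ and $(\tilde s,\tilde Y)$. The integral $\tilde F$ is a function of $F$, and this function is M\"obius because $\tilde V=V$. Changing $\tilde W$, we may assume that $\tilde F=F$. Then the matrix
\[
G=\tilde HH^{-1}=\pm\tilde W(\tilde s)W(s)^{-1}
\]
is algebraic in $x,u$. If $s$ and $\tilde s$ were independent, then freezing $\tilde s$ would show that $W$ is algebraic, whereas $R$ has no algebraic solutions. So $\tilde s$ and $G$ are algebraic functions of $s$. The first columns of $H$ and $\tilde H$ show that $\tilde Y$ is the M\"obius image of $Y$ under $G$. If, moreover, $\tilde s=s$ and $\tilde A=A$, then $G_s=[A,G]$. An eigendirection of a non-scalar $G$ would be an algebraic solution of $R$, so in this case $\tilde Y=Y$.

Let $k$ be a finite extension of $\C(x)$ containing the coefficients of $f$. Take a finite Galois extension $E$ of $k(u)$ containing $s$, $Y$ and the entries of $A$, and let $C$ be the algebraic closure of $\C(s)$ in $E$. Each $\gamma\in\mathrm{Gal}(E/k(u))$ commutes with $D$, so $(\gamma s,\gamma Y)$ is again a reduction. By the above, $\gamma C=C$ and $\gamma Y=G_\gamma Y$ with $G_\gamma\in\mathrm{PGL}(2,C)$, and $G_\gamma=1$ if $\gamma$ acts trivially on $C$. Since $Y$ is transcendental over $C$, the $G_\gamma$ define a cocycle of $\mathrm{Gal}(C/C_0)$, where $C_0=C\cap k(u)$. The field $C_0$ is the function field of a complex curve, so its Brauer group is trivial (Tsen's theorem) and the cocycle splits. After a M\"obius change of $Y$ over $C$ we therefore have $Y\in k(u)$. Choosing $s\in C_0$, we see from~\eqref{red} that the coefficients of $R$ lie in $C_0$.

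Suppose that $s_u=0$. Then $Y$ has degree at least two in $u$, since otherwise $f\p_u$ would have no pole. So $Y$ has at least two distinct critical points, and one of them, $P$, is not the pole. Replacing $Y$ by $1/Y$ if necessary, assume that $Y(P)$ is finite. In the coordinate $z$ we have $DY_z=(s_xR_Y-f_z)Y_z$, which shows that $P$ is a solution. Then $Y(P)$ is an algebraic solution of $R$, a contradiction.

Thus $s_u\neq0$. Freezing $x$, we obtain a nonconstant map from $\PP^1$ to the curve with function field $C_0$. By L\"uroth's theorem $s$ can be chosen so that $C_0=\C(s)$.\EndProof

\subsection{The number of apparent points}\label{sec:app}

In the rest of Section~\ref{sec:method} and in Section~\ref{sec:constr}, the equation $R$ has rational coefficients and no algebraic solutions. Fix a nonconstant rational function $s(u)$. We view $\mathrm dY=R\,\mathrm ds$ as a Riccati equation over the $u$-line and choose a fibre coordinate $T$ at every point $P$ as follows.
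\begin{itemize}
\item At a non-essential point, $T=Zt^{-\theta}$. Wherever the equation is regular, one may equally take $T=Y$.
\item At an essential point with $e_P\kappa_a\in\Z$, take $T=z^{-m}Z$. Here $m\in\Z$ is arbitrary, except that $m\leq0$ in case (ii).
\item At a point with $e_P\kappa_a\notin\Z$, put $U=z^{1/2}(1+Z)/(1-Z)$, which involves only integer powers of $z$, and take $T=U$ ($m=0$) or $T=z/U$ ($m=1$). In either coordinate the equation is
\[
T_z=\frac T{2z}+\frac{\varphi\,t_z}{2t\,z^{1/2}}\,(T^2-z).
\]
\end{itemize}
We call the integers $m=m_P$ \emph{labels}. The chosen coordinates define a $\PP^1$-bundle $X$ over the $u$-line, which depends on only finitely many terms of the formal series. On $X$ the equation has a pole of order exactly $n_P$ at $P$.

Recall that $X$ is a Hirzebruch surface $\mathbb F_n$. For $n>0$ it has a unique section of self-intersection $-n$, and all other sections have self-intersection at least $n$. Changing one label by one is an elementary transformation, which changes the parity of $n$. We call a set of labels \emph{odd} if $n$ is odd.

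A rational function $Y(u)$ has labels of its own. They are $m=\ord Z$ at essential points with $e_P\kappa_a\in\Z$, with $\min(0,\ord Z)$ in place of $\ord Z$ in case (ii). At the other essential points $m=0$ if $\ord U\leq0$, and $m=1$ otherwise. Note that $Z\not\equiv0,\infty$, since $Y(u)$ does not solve the Riccati equation.

\medskip

\noindent{\bf Lemma 3.} {\it Let $\sigma\subset X$ be the graph of a rational function $Y(u)$. The number of apparent points of $(s,Y)$ is at most $\sigma^2+N-2$, with equality if and only if the labels of $X$ are those of $Y$.}

\Proof Write the equation locally as $T_z=r(z,T)$, replacing $T$ by $1/T$ where $T=\infty$ on $\sigma$. The functions $z^{n_P}(T_z-r)$ define a nonzero holomorphic section of the line bundle $\mathcal N_\sigma\otimes\Omega^1(\sum n_PP)$, where $\mathcal N_\sigma$ is the normal bundle. The degree of this line bundle is $\sigma^2+N-2$.

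At non-essential points $r=0$ and $T$ is a M\"obius function of $F$, so the zeros there are the apparent points. At an essential point the normal forms show that the section vanishes exactly when $T(P)\in\{0,\infty\}$, with two exceptions. In case (ii) with $m=0$ it vanishes exactly when $T(P)=\infty$, and for $e_P\kappa_a\notin\Z$ exactly when $T(P)=0$. In all cases it is nonzero at $P$ precisely when $m_P$ is the label of $Y$.\EndProof

\noindent{\bf Lemma 4.} {\it One has $\sum_{a\in\Sigma}\rho_a>2$.}

\Proof Suppose that $\sum\rho_a\leq2$. If all points are regular, then the projective monodromy group is a quotient of the fundamental group of an orbifold of non-negative Euler characteristic. It is therefore virtually abelian and has a finite orbit on $\PP^1$, which gives an algebraic solution. Otherwise the signature is $(\irr1)$, $(\irr{1/2})$ or $(2,\irr{1/2})$. In these cases a suitable cover of degree one or two has $N=2$. For odd labels the negative section then contradicts Lemma~3.\EndProof

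\subsection{The zeros of $Ds$}

In the next two lemmas $s$ and $Y$ are rational in $u$, with $s_u\neq0$, and their coefficients may be arbitrary analytic functions of $x$. Since $R$ has no algebraic solutions, $\Theta\neq0$. We define $f$ by~\eqref{f}, so that \eqref{red} holds.

\medskip

\noindent{\bf Lemma 5.} {\it If $(s,Y)$ has at most one apparent point, then $f\p_u$ is regular elsewhere and has at most a simple pole at this point.}

\Proof At non-essential points this follows from $f=-F_x/F_u$. At an essential point of type (i) or (iii), with $\varphi=\theta$ in case (i), we have in the coordinates $x,z$
\[
Dz=-\frac{Z_x/Z-\varphi\,t_x/t}{Z_z/Z-\varphi\,t_z/t}.
\]
The denominator has order exactly $-1-e_P\kappa_a$; in case (i) this uses $e_P\theta\notin\Z$. The numerator has order at least $-e_P\kappa_a$. In case (ii), $Dz=-(Z_x-t_x/t)/(Z_z-t_z/t)$. Here the denominator has order $\min(0,\ord Z)-1$, which is again less than the order of the numerator.\EndProof

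\noindent{\bf Lemma 6.} {\it Suppose that $Ds\neq0$ and that $f\p_u$ has either no pole or a single simple pole. Then the pole is present, conditions {\rm(A)} and {\rm(B)} hold, and
\begin{equation}\label{key}
\sum_{a\in\Sigma}\lceil d\rho_a\rceil=2d+1.
\end{equation}
A point $P$ with constant $s(P)$ is a solution if and only if it is essential.}

\Proof Let $\mu_P$ be the order of $Ds$ at $P$ (of $D(1/s)$ if $s(P)=\infty$), increased by one if $P$ is the pole of $f\p_u$. Then $\mu_P\geq0$ for all $P$. The sum $\sum\mu_P$ equals $2d+1$ if the pole is present and $2d$ otherwise.

Let $P$ lie over $a\in\Sigma$. Suppose first that $P$ is a solution. Then $\ord(Dg/g)\geq0$ for every nonzero series $g$ in $z^{1/2}$. Applying this to $t$, and in case (iii) to the relation $DZ/Z=\varphi\,Dt/t$, we obtain
\begin{equation}\label{mu1}
\mu_P\geq e_P+\lceil e_P\kappa_a\rceil.
\end{equation}
Suppose next that $P$ is not a solution. Then $\ord(Dz/z)=-\delta$, where $\delta=2$ at the pole and $\delta=1$ otherwise, and
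\begin{equation}\label{logder}
\frac{Dg}g=(\ord g)\,\frac{Dz}z+(\text{terms of order greater than }-\delta).
\end{equation}
In particular, $\ord(Dt/t)=-\delta$, so that
\begin{equation}\label{mu2}
\mu_P=e_P-1.
\end{equation}
Case (iii) is now impossible, because $DZ/Z$ would have order less than $-\delta$. Case (ii) is impossible as well: by~\eqref{logder} the order of $DZ$ is never $-\delta$, whereas $DZ=Dt/t$. In case (i), \eqref{logder} gives $e_P\theta=\ord Z\in\Z$. Thus $\nu_a$ is finite and divides $e_P$.

It follows that at most $\lfloor d/\nu_a\rfloor$ points over $a$ fail to be solutions. Adding up \eqref{mu1} and~\eqref{mu2} gives
\[
\sum_{s(P)=a}\mu_P\ \geq\ d-\lfloor d/\nu_a\rfloor+\lceil d\kappa_a\rceil=\lceil d\rho_a\rceil.
\]
By Lemma~4, $\sum_a\lceil d\rho_a\rceil\geq2d+1$. Hence the pole is present, all these inequalities are equalities, and $\mu_P=0$ whenever $s(P)\notin\Sigma$. This proves \eqref{key}, (A) and (B), and shows that the solutions over $\Sigma$ are exactly the essential points. A solution with constant $s(P)\notin\Sigma$ would have $\mu_P\geq e_P>0$, so there are none.\EndProof

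Conditions (A) and (B) imply that $\sum_{s(P)=a}(e_P-1+n_P)=\lceil d\rho_a\rceil$ for $a\in\Sigma$. Together with \eqref{key} and the Riemann--Hurwitz formula, this yields
\begin{equation}\label{Nb}
N=b+3.
\end{equation}
Every entry of Table~\ref{tab} satisfies~\eqref{key}, so \eqref{Nb} holds for all admissible covers.

\medskip

\noindent{\bf Lemma 7.} {\it If a cover satisfies {\rm(A)}, {\rm(B)}, \eqref{key} and $b\geq1$, then its signature, degree and number $N$ are as in Table~\ref{tab}.}

\Proof We have $d\geq2$ and $N\geq4$. By~\eqref{key}, the number $\chi=\sum\rho_a-2$ satisfies $0<\chi\leq1/d\leq1/2$.

\emph{Irregular signatures.} There is only one irregular point, and $\kappa\leq3/2$. If $\kappa=3/2$, then $\Sigma$ has no other points and $d=2$. If $\kappa=1$, then the signature is $(2,\irr1)$ and $d=2$. If $\kappa=1/2$, then the signature is $(2,2,\irr{1/2})$ with $d=2$, or $(\nu,\irr{1/2})$ with $\nu\geq3$. The former would require a double cover of $\PP^1$ with three branch points. For the latter, $d\leq6$ and \eqref{key} reads $\lceil d/2\rceil-\lfloor d/\nu\rfloor=1$. Its solutions are $d=2$ with any $\nu\geq3$, and $(\nu,d)=(3,3),(3,4),(3,6),(4,4)$. The bounds on $N$ follow at once from (A) and (B).

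\emph{Regular signatures.} Let the signature be $\nu_1\leq\dots\leq\nu_j$, and write $d=\nu_il_i+r_i$ with $0\leq r_i<\nu_i$. For $\nu_i=\infty$ this means $l_i=\nu_il_i=0$ and $r_i=d$. Then \eqref{key} becomes $\sum l_i=(j-2)d-1$, and
\[
4\leq N\leq\sum r_i\leq\sum(d-2l_i)=(4-j)d+2.
\]
As $\chi>0$, it follows that $j=3$. Now $d=l_1+l_2+l_3+1$ and
\begin{equation}\label{sumr}
4\leq\sum r_i=3+\sum(3-\nu_i)l_i.
\end{equation}
So $\nu_1=2$, and $\nu_2\geq3$ since $\chi>0$. If $l_2=0$, then $\lfloor d/2\rfloor=d-1$ and $d=2$.

Let $l_2\geq1$ and $\nu_2\geq4$, so that $\nu_3\geq5$. Substituting $l_1=l_2+l_3+1-r_1$ into~\eqref{sumr} gives $r_1+(\nu_2-4)l_2+(\nu_3-4)l_3\leq0$. Hence $\nu_2=4$ and $r_1=l_3=0$. Then $d=2l_2+2\geq4l_2$, so $d=4$.

Finally, let $\nu_2=3$, so that $\nu_3\geq7$. Then
\[
d=6+6l_3-3r_1-2r_2,\qquad 4\leq\sum r_i=6-2r_1-r_2-(\nu_3-6)l_3.
\]
For $l_3=0$ we find $d=2,3,4,6$. For $l_3=1$ we find $(\nu_3,d)=(7,10),(7,12),(8,12)$, and for $l_3=2$ we find $(7,18)$. The values of $\sum r_i$ are those in the last column of the table.\EndProof

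\subsection{Proof of Theorem 1}

Consider a linearisable Abel equation without Liouvillian first integrals, and take a reduction as in Lemma~2. Lemma~6 applies to it. Along an algebraic solution $P$ of the Abel equation, $s(P)$ is constant, since otherwise $Y(P)$ would be an algebraic solution of $R$. Hence \emph{the algebraic solutions are exactly the essential points}.

Next we show that there is exactly one apparent point. Near a non-essential point we may assume that $F$ is holomorphic. Away from the pole, the relation $DF_z=-f_zF_z$ shows that a zero of $F_z$ is a solution. Such a zero is algebraic in $x$, being a singular point of~\eqref{schr}, so it would be essential. The pole is not a solution and is therefore non-essential. Write $F=F_0(x)+c(x)z^j+\cdots$ there, with $c\neq0$ and $j\geq1$. Then $fF_z$ has order $j-2$, while $F_x=F_0'+O(z^j)$. So $DF=0$ forces $j=2$, as required. By Lemma~3, on the surface $X$ defined by the labels of $Y$,
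\begin{equation}\label{self}
\sigma^2=3-N=-b.
\end{equation}

If $b\geq1$, then Lemma~7 gives (II). Let $b=0$, so that $N=3$. Up to M\"obius transformations there are finitely many covers of degree $d$ branched only over $\Sigma$. After a M\"obius change of $u$ over $K$ we may thus assume that $s$, and hence $X$, does not depend on $x$. By~\eqref{self}, $X=\PP^1\times\PP^1$ and $\sigma$ is horizontal. The value on $\sigma$ of the coordinate on the second factor is an algebraic function of $x$. It is nonconstant because $s$ and $Y$ are independent, and we take it as the new variable $x$. The Riccati equation on $X$ becomes $\mathrm dx=\omega_2x^2+\omega_1x+\omega_0$, where the $\omega_i$ are $1$-forms on the $u$-line with poles bounded by a common divisor of degree three. This is~\eqref{AIR}.

Conversely, \eqref{AIR} has the reduction $(s,Y)=(u,x)$. Data as in (II) define a linearisable Abel equation by Lemmas~5 and~6, and it has no Liouvillian first integral by Lemma~1.

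The number $N$ is determined by the formal types of the singular points of~\eqref{schr}, so it is an invariant of the Abel equation. In case (I) the reduction $(u,x)$ has $b=0$ and $N=3$, while in case (II) we have $4\leq N\leq6$. Therefore the two cases are disjoint, and there are at most six algebraic solutions.

It remains to identify the linear equation. For the reduction $(u,x)$ of~\eqref{AIR}, and for all signatures in the table, the identity cover has $N=3$. Choose odd labels for this cover. By Lemma~3 the negative section has no apparent points. The corresponding equation~\eqref{schr} is projectively gauge equivalent to $R$ and is singular only on $\Sigma$. It has three regular singular points, or one regular point and one with $\kappa=1$ or $1/2$, or a single point with $\kappa=2$ or $3/2$. These are the normal forms of the Gauss, Kummer, Bessel, Weber and Airy equations, respectively.\EndProof

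\section{Construction of the exceptional equations}\label{sec:constr}

For an exceptional equation, \eqref{self} says that the graph of $Y$ is the negative section of $X=\mathbb F_b$. Hence $Y$ is determined by the cover and the labels. Writing $X=\PP(\mathcal E)$, one finds this section as the kernel of the finite linear system that describes the global sections of a suitable twist of $\mathcal E$. In other words, $Y$ is a Pad\'e approximant to the formal solutions of the Riccati equation. Admissible covers with prescribed ramification over $\Sigma$ depend on $b\leq3$ parameters, and $X=\mathbb F_b$ is a rank condition on these parameters. When $b=1$ it holds for all odd labels, by Lemma~3.

\medskip

\noindent{\bf Theorem 2.} {\it Let $R$ be any Riccati equation with rational coefficients and without algebraic solutions whose signature appears in Table~\ref{tab}.
\begin{itemize}
\item[\rm(a)] For given ramification indices over $\Sigma$ and given labels there are finitely many exceptional equations, up to equivalence.
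\item[\rm(b)] For each degree $d$ that the table allows for this signature, admissible covers of degree $d$ produce infinitely many inequivalent exceptional equations.
\end{itemize}}

\Proof (a) Consider the pairs $(s(u),Y(u))$ with the given data and exactly one apparent point. Normalise them by placing three of the points over $\Sigma$ at $0,1,\infty$. They form a constructible set, and we claim that its dimension is at most one. Otherwise there would be a nonconstant analytic family of pairs, with parameter $x$, along which the value of $F$ at the apparent point is constant. For this family $f=-F_x/F_u$ is regular at the apparent point, so $f\p_u$ has no poles by Lemma~5. Lemma~6 then gives $Ds=0$, and hence $DY=0$. The flow of $D$ consists of M\"obius transformations, which identify all the pairs of the family. This contradicts the normalisation. The set thus has finitely many one-dimensional components, and each of them gives at most one equivalence class.

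(b) The Airy case is settled in Example~1 below. The substitutions $s=s_1^2$ and $s=s_1^3$, branched over $\Sigma=\{0,\infty\}$, turn the signatures $(4,\irr{1/2})$ and $(3,\irr{1/2})$ into $(2,\irr1)$ and $(\irr{3/2})$. So the cases $(4,\irr{1/2})$, $d=4$, and $(3,\irr{1/2})$, $d=6$, follow from cases of degree two.

In each of the other thirteen cases we first exhibit an admissible cover with $b=1$. For $d=2$ take a quadratic map with exactly one critical value in $\Sigma$, placed as (A) or (B) requires. With $0$ and $\infty$ suitably placed in $\Sigma$, multiples of the polynomials
\[
u^2(u-1),\qquad u^3(u-1),\qquad (u^2-1)^2
\]
serve, respectively, the two cases with $d=3$, the case $(3,\irr{1/2})$ with $d=4$, and the case $(2,4,\nu)$ with $d=4$.

Six cases of signature $(2,3,\nu)$ remain. Take a plane tree with $j$ leaves and trivalent inner vertices. Attach a small loop to every leaf ($j=2,3,4$), or to every leaf but one ($j=2,3$). The resulting graphs are dessins of genus zero covers of degrees $6,12,18,4,10$. They satisfy (A) at the points with $\nu_a=2,3$, and their monodromy at the third point has the cycle types
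\[
[4,1,1],\qquad[9,1,1,1],\qquad[14,1,1,1,1],\qquad[3,1],\qquad[8,1,1].
\]
Factor this permutation into a transposition and a permutation in which the long cycle is split as
\[
3+1,\qquad 7+2\ \text{ or }\ 8+1,\qquad 7+7,\qquad 2+1,\qquad 7+1,
\]
respectively. The Riemann existence theorem gives the required covers, again of genus zero.

Letting the critical value outside $\Sigma$ vary, we obtain in each case a family $s\in K(u)$. Each of these families has an essential point $P$ such that $e_P\kappa_a\in\Z$ and $e_P$ is coprime to $d$. Indeed, for $(3,\irr{1/2})$ with $d=3$ take the point of index two, and in all other cases take an essential point of index one. Fix the labels at the other points, and let $m_P\to-\infty$ through values for which the set of labels is odd. Let $Y\in K(u)$ be the negative section. Since $N=4$, the pair $(s,Y)$ has at most one apparent point.

We claim that $Ds\neq0$ when $|m_P|$ is large. Suppose that $Ds=0$. Then $f=-s_x/s_u$ has a pole at the critical point whose value moves. By Lemmas~5 and~3 there is exactly one apparent point, and the chosen labels are those of $Y$. Since also $DY=0$, the functions $s$ and $Y$ are algebraically dependent, and $\C(s,Y)=\C(h)$ for some $h\in K(u)$ by L\"uroth's theorem. The degree of $h$ in $u$ divides $d$, and it exceeds one because a critical value of $s$ moves. As $e_P$ is coprime to $d$, the map $h$ is not totally ramified at $P$. So $h(P')=h(P)$ for some $P'\neq P$. Now $Z$ is a formal function of $h$, whence
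\[
\ord_{P'}Z=\frac{e_{P'}}{e_P}\,m_P
\]
(up to sign if $\kappa_a\notin\Z$). For large $|m_P|$ this is impossible. If $P'$ is non-essential, then $|\ord_{P'}Z-e_{P'}\theta|\leq2$, because there is only one apparent point. If $e_{P'}\kappa_a\notin\Z$, then $\ord_{P'}Z=0$. In the remaining cases the formula contradicts the fixed value of $m_{P'}$. This proves the claim.

For large $|m_P|$ the functions $s$ and $Y$ are thus independent. Lemmas~5 and~6 show that there is exactly one apparent point, so we obtain an exceptional equation with the chosen labels. By~\eqref{types}, the exponent difference of~\eqref{schr} at $P$ (the formal one, if $P$ is irregular) is $\pm(m_P-\mathrm{const})$. An Abel equation determines $V$, and hence the finite set of these exponent differences, which is preserved by equivalence transformations. So infinitely many classes occur.\EndProof

\section{Relation to known results}\label{sec:known}

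The class AIR was put forward in~\cite{CR03} as apparently the most general class of Abel equations that map to Riccati equations, and it was solved in hypergeometric functions in~\cite{CT}. A few more solvable equations were obtained in~\cite{CR00,CR03} by interchanging $x$ and $u$ when both $u(x)$ and $x(u)$ satisfy Abel equations. Among them is Liouville's equation $y_\xi=y^3/(4\xi^2)-y^2$, which is Class~3 of~\cite{CR00}. It is the first member of~\eqref{AiryAbel}, as the substitution $x=-2^{-1/3}/\xi$, $u=1/x+2^{1/3}/y$ shows. Theorem~1 characterises AIR, within the linearisable equations without Liouvillian first integrals, by the condition $N=3$.

The covers in Table~\ref{tab} are known from a different problem, the construction of algebraic solutions of Painlev\'e and Garnier equations by pull-back. See Doran~\cite{Doran}, Vidunas and Kitaev~\cite{VK} and Diarra~\cite{Diarra} for regular singularities, and Ohyama and Okumura~\cite{OO} and Diarra and Loray~\cite{DL} for irregular ones. The weights $\rho_a$, the local models of Section~\ref{sec:app} and the enumeration in Lemma~7 follow the pattern of~\cite{Diarra,DL}, and changes of labels are Schlesinger transformations. In those works a relation of the type $b\geq N-3$ is imposed in order to obtain a complete solution of the Garnier system. The point of Lemma~6 is that the single pole of an Abel equation forces this relation, although the equation provides only a one-parameter deformation.

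The uniqueness of $V$ is the familiar uniqueness of a transversely projective structure; see~\cite{LPT} for this theory. Cousin~\cite{Cousin} used an algebraic solution of Painlev\'e VI to construct a plane foliation with such a structure.

\section{Examples}\label{sec:ex}

\noindent\textbf{Example 1: the Airy series.} Take $R=s/4-Y^2$, which corresponds to $w_{ss}=sw/4$, and $s=u^2+x$. The only essential point is $u=\infty$. There
\[
Z=\frac{Y-Y_+}{Y-Y_-},\qquad Y_\pm=\pm\frac{\sqrt s}2-\frac1{4s}+\cdots,\qquad\sqrt s=u+\cdots,
\]
where $Y_\pm$ are the formal solutions of $R$. The function $Y=u/2$ has label $2$, and it has one apparent point since $\Theta=(1-xu)/2$. By Lemma~3 its graph has self-intersection $-1$. So every label $m=2n$, $n\geq1$, gives a surface of odd index. Let $Y_n\in\C(x,u)$ be its negative section; for instance,
\[
Y_1=\frac u2,\qquad Y_2=\frac u2+\frac{x^2}{4(xu+1)}.
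\]
By Lemmas~3 and~5 the field $f\p_u$ has at most one pole. The pole is present by Lemma~6 if $Ds\neq0$, and because $f=-1/(2u)$ if $Ds=0$. Hence $Y_n$ has label $2n$. The formal first integral $\hat F=Z\exp\int(Y_+-Y_-)\,\mathrm ds$ then satisfies
\[
\log\hat F=\tfrac23u^3+xu-2n\log u+O(1).
\]
Therefore $f=-1/(2u)+O(u^{-2})$ and $V=u^4+xu^2-2nu+O(1)$ at infinity, so that
\[
f=-\frac1{2(u-q)},\qquad V=u^4+xu^2-2nu+v-\frac p{u-q}+\frac3{4(u-q)^2}
\]
with $p,q,v\in\C(x)$. The coefficients of $(u-q)^{-3}$ and $(u-q)^{-1}$ in~\eqref{Veq} give $q'=p$ and $p'=2q^3+xq-n$. This is the classical isomonodromic form of Painlev\'e II. Its rational solution is unique and is given by the Yablonskii--Vorob'ev polynomials~\cite[\S32.8]{DLMF}:
\[
q_n=\frac{Q_n'}{Q_n}-\frac{Q_{n-1}'}{Q_{n-1}},\qquad Q_0=1,\quad Q_1=x,\quad Q_{n+1}Q_{n-1}=xQ_n^2-4\big(Q_nQ_n''-(Q_n')^2\big).
\]
Since $Ds=-q_n/(u-q_n)\neq0$, the equations~\eqref{AiryAbel} are exceptional. They are pairwise inequivalent because the formal exponent difference at infinity is $\pm2n$. The general solution is determined by
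\[
u^2+x=s,\qquad Y_n(x,u)=w_s/w,\qquad w_{ss}=sw/4.
\]

\noindent\textbf{Example 2: a companion of $A_{c_1,c_2}$.} The third-order equation that gives rise to $A_{c_1,c_2}$ in~\cite{OF} can be written as $G_2G_4+c_1G_3^2+c_2G_2^3=0$, where
\[
G_2=g'-g^2,\qquad G_3=G_2'-4gG_2,\qquad G_4=G_3'-6gG_3.
\]
In the variables $s=G_2^3/G_3^2$, $Y=gG_2/G_3$ it reduces to
\begin{equation}\label{OFric}
s(2\lambda-1+2c_2s)\,Y_s=-Y^2+(\lambda-1+c_2s)Y+s,\qquad\lambda=c_1+2.
\end{equation}
For $c_2\neq0$, $\lambda\neq1/2$ this equation has three regular singular points, with $\nu_\infty=2$. The equation $A_{c_1,c_2}$ is equivalent to its pull-back by $s=xu^2$, $Y=u$, a cover branched only over $0$ and $\infty$. Taking instead $s=\lambda u+xu^2$, $Y=u$, we find from~\eqref{f}
\[
u'=\frac{u\,\big[c_2xu^2+(x+c_2\lambda-1)u+2\lambda-1\big]}{x(c_2\lambda+2-2x)u+\lambda(c_2\lambda+1)-(3\lambda-1)x}.
\]
For $\lambda\neq0$ the critical value $-\lambda^2/(4x)$ moves. Hence this equation is exceptional whenever, in addition, \eqref{OFric} has no algebraic solutions. The values $c_1=-3$, $c_2=24/35$ give an exceptional equation that is solved by the same hypergeometric functions as the Kudashev equation.

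\medskip

\noindent\textbf{Example 3: six algebraic solutions.} The equation
\begin{equation}\label{Ram}
12s(1-s)Y_s=sY^2+(4s-6)Y+1
\end{equation}
is the Ramanujan system for the Eisenstein series, written in the variables $s=E_6^2/E_4^3$, $Y=E_2E_4/E_6$. It has $\nu_0=2$, $\nu_\infty=3$ and a point of type (ii) at $s=1$. Its projective monodromy group is $\mathrm{PSL}(2,\Z)$, so it has no algebraic solutions. Put
\[
s=\frac{\beta^2}{\alpha^3},\qquad Y=\frac\alpha\beta,\qquad
\begin{array}{l}\alpha=1-24u-12xu^2,\\ \beta=1+36u+18(x-10)u^2-60(3x+7)u^3.\end{array}
\]
Then \eqref{Ram} becomes $2(\alpha+\alpha^2-2\beta)\,\mathrm d\beta=3(\beta+\alpha\beta-2\alpha^2)\,\mathrm d\alpha$. After cancelling $u^4$, this is equation~\eqref{six}. At $x=0$,
\[
\alpha^3-\beta^2=-24u\,(6-33u+u^2+90u^3+6300u^4+7350u^5),
\]
which has no multiple roots even modulo $11$. So for generic $x$ there are six distinct points over $s=1$. They are essential, and therefore they are algebraic solutions of~\eqref{six}. The bound in Theorem~1 is thus attained.

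\section{Linear equations of higher order}\label{sec:higher}

We now show that a much weaker notion of linearisability leads to the same equations.

\medskip

\noindent{\bf Theorem 3.} {\it Consider an Abel equation with algebraic coefficients and without Liouvillian first integrals. Suppose that one of its non-algebraic solutions has a parametrisation $x(s)$, $u(s)$ by algebraic functions of $s$ and of finitely many solutions of linear ODEs, of arbitrary orders, with coefficients algebraic in $s$. Then the equation is linearisable, and so is of type {\rm(I)} or {\rm(II)}.}

\Proof We use the Picard--Vessiot theory~\cite[Ch.~1]{PS}. Let $k$ be the algebraic closure of $\C(s)$. The functions $x(s)$ and $u(s)$ are algebraically independent over $\C$ and lie in a finite extension $L'$ of a Picard--Vessiot extension $L$ of $k$. The Galois group $\mathcal G$ of $L$ is connected. Its Lie algebra $\mathfrak g$ acts on $L'$ by $k$-derivations that commute with $\delta=\mathrm d/\mathrm ds$. A basis of $\mathfrak g$ together with $\delta$ is a basis of the derivations of $L'$ over $\C$. We regard elements of $\mathfrak g^*$ as $1$-forms that vanish on $\delta$; they satisfy the Maurer--Cartan equations.

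The form $\omega=\mathrm du-f\,\mathrm dx$ is nonzero and satisfies $\omega(\delta)=0$ and $\mathrm d\omega=f_u\,\mathrm dx\wedge\omega$. Evaluating the last identity on $\delta$ and $\xi\in\mathfrak g$ gives
\[
\delta\big(\omega(\xi)\big)=f_u\,\delta(x)\,\omega(\xi).
\]
So the ratios of the functions $\omega(\xi)$ are constant, and $\omega=\tau\ell$ with $\tau\in L'$ and $0\neq\ell\in\mathfrak g^*$. The same identity shows that $\mathfrak h=\ker\ell$ is a subalgebra. Let $\mathfrak n$ be the largest ideal of $\mathfrak g$ contained in $\mathfrak h$. By Lie's theorem on subalgebras of codimension one (see~\cite{Tits}), either $\dim\mathfrak g/\mathfrak n\leq2$, or $\mathfrak g/\mathfrak n=\mathfrak{sl}_2$ and $\mathfrak h/\mathfrak n$ is a Borel subalgebra.

In the first case $\mathrm d\ell=\ell_1\wedge\ell$ with a closed form $\ell_1$. Then $\mathrm d\omega=\eta\wedge\omega$, where $\eta=\ell_1+\mathrm d\tau/\tau$ is closed. All these forms are defined on some complex algebraic variety. Restrict them to a general algebraic surface in this variety, on which $x$ and $u$ remain independent. There $\exp(-\int\eta)\,\omega$ is closed, which gives a Liouvillian first integral, contrary to the assumption.

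In the second case the adjoint action on $\mathfrak g/\mathfrak n$ maps $\mathcal G$ onto $\mathrm{PGL}(2,\C)$. The corresponding subfield of $L$ is the function field of a $\mathrm{PGL}(2)$-torsor, which is trivial because $k$ is algebraically closed. Its subfield of Borel invariants is therefore $k(Y)$, where $Y$ is transcendental over $k$ and satisfies a Riccati equation $\delta Y=R(s,Y)$ over $k$. The form $\mathrm dY-R\,\mathrm ds$ vanishes on $\delta$ and on $\mathfrak h$, so it is proportional to $\omega$. On a general algebraic surface both pairs $(x,u)$ and $(s,Y)$ remain independent, and we obtain a reduction~\eqref{red}.\EndProof

\section{Conclusion}\label{sec:concl}

We close with the questions that the above results leave open.
\begin{itemize}
\item Theorem~2 shows that no case can be removed from Table~\ref{tab} as a list of signatures and degrees, but it does not provide a list of Abel equations without repetitions. Algebraic transformations of hypergeometric functions may produce the same equation from several cases.
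\item For $N=5,6$ each set of labels gives a finite, possibly empty, set of equations, which is found from the rank condition of Section~\ref{sec:constr}. We have not found a closed description of the labels for which this set is non-empty.
\item Equations with Liouvillian first integrals or with transcendental coefficients are not classified here. Nor are the equations that merely have a first integral given by a ratio of solutions of~\eqref{schr} with algebraic $V$, without a parametrisation~\eqref{param}. The results of~\cite{LPT,Cousin} suggest that this last problem leads to Hilbert modular and related foliations.
\end{itemize}

\end{document}
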